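# Infinitely Many Symmetric Cluster Attractors in the Turbulent Regime of Globally Coupled Logistic Maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shimada and Kikuchi derived a tuning condition that is necessary for a periodic window of the logistic map to appear in the globally coupled map lattice as a maximally symmetric cluster attractor (MSCA). We prove that, for almost every chaotic nonlinearity, stable MSCAs occur at infinitely many couplings accumulating at zero. With $L=\ln(1/\varepsilon)$, every small $\varepsilon$ is within relative distance $L^{-1+o(1)}$ of such a coupling. The period of the attractor is of order $L$, and it exceeds by at most $O(\ln L)$ the shortest period that any stable orbit of the lattice can have. Among windows of nearly minimal period, $L^{1+o(1)}$ give a stable MSCA at couplings between $\varepsilon$ and $2\varepsilon$.

## I. INTRODUCTION

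Networks of chaotic elements can organize themselves into synchronized clusters. The globally coupled map lattice (GCML) [1] is the standard model in which to ask when they do. It consists of $N$ logistic maps of nonlinearity $a$, each pulled toward their mean with strength $\varepsilon$. For chaotic $a$ and small $\varepsilon$ the lattice is in its turbulent regime, where the elements look almost independent although the mean field keeps fluctuating [2].

Shimada and Kikuchi [3] found periodic motion inside this regime. Its simplest form is the MSCA, in which $p$ equally populated clusters follow one another around a cycle of period $p$. Their tuning condition gives the coupling at which a cycle of the single map can produce an MSCA. The condition is only necessary, and stability was examined for a few short cycles.

This leaves open whether a given chaotic $a$ has a few accidental MSCAs or infinitely many. As $\varepsilon\to0$, only long and narrow windows remain within reach of $a$. Their cycles amplify any fluctuation of the mean field by a factor of order at least $1/\varepsilon$, up to logarithms, so weak coupling does not by itself give stability.

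In this article we settle the question for almost every chaotic $a$. The result has three parts. First, stable MSCAs occur near every small coupling. Second, their period is essentially the shortest possible. Third, we count the windows of nearly minimal period that produce them, with matching exponents in the upper and lower bounds.

Section II reviews earlier work and the facts about the single map that we use. Section III states the results. Section IV constructs the cycles. Section V gives an exact stability criterion and completes the proofs, and Sec. VI lists what remains open.

## II. THE TURBULENT REGIME AND THE ELEMENT MAP: A REVIEW

### A. The lattice

The GCML is

$$
x_i(t+1)=(1-\varepsilon)f(x_i(t))+\frac{\varepsilon}{N}\sum_{j=1}^N f(x_j(t)),\qquad f(x)=1-ax^2, \tag{1}
$$

with $0<a\le2$ and $0<\varepsilon<1$. We consider orbits in the invariant cube $[-1,1]^N$. A periodic orbit is *stable* if all its Floquet multipliers have modulus less than one. It then attracts an open set of initial states. We use the name MSCA for the symmetric periodic orbit itself and say explicitly when it is stable.

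The closest earlier results are the following.

(i) With a constant mean field, each element is a logistic map of reduced nonlinearity [4]. The bifurcation diagram of the single map is therefore carried along curves in the $(a,\varepsilon)$ plane. Just [5] derived this foliation for stationary distributions and associated the windows with stable states. Shibata and Kaneko [6] observed tongues of collective motion growing out of the windows.

(ii) Shimada and Kikuchi [3,7] obtained the tuning condition, observed MSCAs of small period, and analyzed the stability of periods three and six. Constant mean field clusters were also studied in [8].

(iii) Other periodic cluster states have been surveyed numerically [9,10]. Arbitrarily many stable cycles are known for two coupled maps at the Feigenbaum point [11]. The rigorous theory of mean field coupled chaotic maps, reviewed in [12], mainly treats elements without critical points.

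As for (i), continuity makes the MSCA of a fixed window stable near $\varepsilon=0$, but this says nothing about a chaotic $a$ outside that window. As for (ii) and (iii), we know of no earlier proof that a typical chaotic $a$ carries infinitely many stable MSCAs, nor of estimates for their periods or number.

### B. The element map

We write the logistic map as $g_b(u)=u^2-b$, which is conjugate to $1-by^2$ by $u=-by$. Fix $a$ and put $g=g_a$. The interval $I=[-a,a]$ is invariant, and $|g'|\le4$ on it. So is $[-\beta,\beta]\supset I$, where $\beta$ is the larger fixed point of $g$. The critical orbit and its derivatives are

$$
z_k=g^k(0),\qquad D_k=\prod_{j=1}^{k-1}2z_j\qquad(D_1=1).
$$

We call $a$ *typical* if, for some $c>0$ and all $k\ge1$,

$$
|D_k|\ge c\,e^{ck},\qquad |z_k|\ge c\,k^{-2}. \tag{2}
$$

For example, $a=2$ is typical. We use five published results.

**(F1)** The parameters $a\in(0,2]$ without an attracting cycle have positive Lebesgue measure [13], and almost all of them are typical [14].

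**(F2)** If $A=\sum_{k\ge1}|D_k|^{-1}$ is finite, then $T=\sum_{k\ge1}D_k^{-1}\ne0$ [15].

**(F3)** Under the first condition in (2), there are $C$ and $\theta<1$ such that every subinterval of $[-\beta,\beta]$ on which $g^l$ is monotone has length at most $C\theta^l$ [16]. Hence a subinterval of $I$ of small length $s$ contains a point that reaches $0$ within $O(\ln(1/s))$ steps.

**(F4)** Let $F$ be a composition of maps $u\mapsto u^2-b_j$. The immediate basin of an attracting fixed point of $F$ contains a critical point of $F$ (Singer's theorem). If $F$ maps an interval diffeomorphically onto $(-r,r)$, then $|F'|$ varies by a factor of at most $9$ on the part mapped onto $[-r/2,r/2]$ (the Koebe principle). See [17].

**(F5)** Label a cycle $q_0,\dots,q_{p-1}$ of $g_b$ so that $q_0$ is nearest to $0$. Its *word* is the sequence of signs of $q_1,\dots,q_{p-1}$; words are the usual labels of windows. Superstable cycles, those with $q_0=0$, at different values of $b$ have different words [18].

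## III. PERIODICITY MANIFESTATIONS AT A TYPICAL NONLINEARITY

From now on $a$ is typical. The letters $c$ and $C$ denote positive constants that may change from line to line. These constants, and the meaning of "small", depend only on $a$ and never on $N$.

For small $s>0$ put

$$
\ell_s=\ln(1/s),\qquad n(s)=\min\{k:\ |D_k|\ge s^{-1}\ell_s^{-4}\}.
$$

Thus $n(s)$ is roughly the time for which the critical orbit ignores a perturbation of size $s$. It is nonincreasing in $s$. From (2) and $|g'|\le4$,

$$
c\,\ell_s\le n(s)\le C\ell_s,\qquad |D_j|\le4s^{-1}\ell_s^{-4}\quad(j\le n(s)). \tag{3}
$$

We abbreviate $L=\ell_\varepsilon$. When the exponent $\lambda=\lim k^{-1}\ln|D_k|$ exists, $n(\varepsilon)\sim L/\lambda$.

**Theorem 1 (abundance).** *There is a constant $K$ with the following property. For every small $\varepsilon$ there are a coupling $\varepsilon'$ and an integer $p$ with*

$$
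\varepsilon\le\varepsilon'\le\Bigl(1+\frac{(\ln L)^K}{L}\Bigr)\varepsilon,\qquad n(\varepsilon)<p\le n(\varepsilon)+C\ln L,
$$

*such that, for every $N$ divisible by $p$, the lattice at $(a,\varepsilon')$ has a stable MSCA of period $p$. Its Floquet multipliers have modulus at most $C/\ln L$.*

**Theorem 2 (shortest period).** *For every small $\varepsilon$, every coupling $0<\varepsilon'\le2\varepsilon$ and every $N$, each stable periodic orbit of the lattice has period greater than $n(\varepsilon)$.*

Theorem 2 assumes nothing about clustering or populations. It shows that the periods in Theorem 1 are optimal up to the term $C\ln L$.

**Theorem 3 (counting).** *There is a constant $c_*>0$ with the following property. Let $\mathcal N(\varepsilon)$ be the number of words of period $p\le n(\varepsilon)+c_*L$ that belong to a stable MSCA at $(a,\varepsilon')$ for some $\varepsilon'\in[\varepsilon,2\varepsilon]$. For small $\varepsilon$,*

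$$
\frac{c\,L}{(\ln L)^K}\le\mathcal N(\varepsilon)\le C\,L(\ln L)^3 .
$$

The number of stable MSCAs per octave of coupling thus *grows* as the coupling is weakened.

The mechanism can be described informally. A window at distance $\varepsilon$ from $a$ amplifies perturbations by a factor $D$ of order $1/\varepsilon$ or more. At any instant, however, only a few of the $p$ clusters are near the end of this amplification, and each has weight $1/p$ in the mean field. The feedback gain is therefore about $\varepsilon D/p$. This leaves room for $D$ up to about $p/\varepsilon$, and there are about $p\asymp L$ such windows within reach.

## IV. AN ANALYTIC APPROACH

### A. The tuning condition

Put $u_i=-a(1-\varepsilon)x_i$ and $\kappa=\varepsilon/(1-\varepsilon)$. Then (1) becomes

$$
u_i(t+1)=u_i(t)^2-a+\eta(t),\qquad \eta(t)=a\varepsilon+\frac{\kappa}{N}\sum_{j}u_j(t)^2 . \tag{4}
$$

The cube becomes $|u_i|\le a(1-\varepsilon)$. On it $a\varepsilon\le\eta\le6\varepsilon$, and each map $u\mapsto u^2-a+\eta(t)$ sends $[-a(1-\varepsilon),a(1-\varepsilon)]$ into itself.

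In an MSCA, $\eta$ is a constant $a-b$, and the cluster positions form a cycle of $g_b$. If $m$ is the mean of this cycle, its mean square is $m+b$. Self-consistency therefore reads

$$
a(1-\varepsilon)^2=b+\varepsilon m,\qquad\text{that is,}\qquad a-b=\varepsilon(2a+m-a\varepsilon). \tag{5}
$$

This is the tuning condition of [3], whose $y^*$ equals $-m/b$.

Conversely, let $0<b<a$ and take a cycle of $g_b$ in $[-b,b]$. The convex function $a(1-\varepsilon)^2-b-\varepsilon m$ is positive at $\varepsilon=0$ and negative at $\varepsilon=1$. So (5) has exactly one root in $(0,1)$. By (4) this root satisfies $a\varepsilon\le a-b$, and the resulting MSCA lies in the cube.

### B. Three estimates for the element map

We shall often use a crude bound. Take an orbit of $g$ and an orbit of maps $u\mapsto u^2-a+\eta_j$ with $|\eta_j|\le12\varepsilon$, both in $I$. If they start a distance $d$ apart, then after $j$ steps their distance is at most

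$$
4^j(d+4\varepsilon). \tag{6}
$$

The first lemma is a version of the binding argument of Benedicks and Carleson [19].

**Lemma 1.** *Let $s$ be small, $\xi_0=0$, and $\xi_{j+1}=\xi_j^2-a+\eta_j$ with $|\eta_j|\le12s$. For $1\le j\le n(s)$,*

$$
|\xi_j-z_j|\le Cs|D_j|,\qquad \sum_{i=1}^{j}\frac{|\xi_i-z_i|}{|z_i|}\le\frac{C}{\ell_s},\qquad \prod_{i=1}^{j-1}2\xi_i=D_j\bigl(1+O(1/\ell_s)\bigr).
$$

*Proof.* Put $e_j=\xi_j-z_j$. Then $e_1=\eta_0$ and

$$
\frac{e_{j+1}}{D_{j+1}}=\Bigl(1+\frac{e_j}{2z_j}\Bigr)\frac{e_j}{D_j}+\frac{\eta_j}{D_{j+1}} .
$$

Suppose that $|e_i|\le24As|D_i|$ for all $i\le j$, which holds for $j=1$. By (2) and (3),

$$
\sum_{i\le j}|e_i/z_i|\le C\,n(s)^3\ell_s^{-4}\le C/\ell_s .
$$

Any product of the factors $1+e_i/(2z_i)$ with $i\le j$ is therefore at most $2$ in modulus. Solving the recursion gives $|e_{j+1}/D_{j+1}|\le24As$, which completes the induction. The last assertion follows from $\xi_i/z_i=1+e_i/z_i$. ∎

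The second lemma finds, in any small interval, a preimage of $0$ whose derivative is not much larger than the inverse length of the interval.

**Lemma 2.** *There is a constant $C_1\ge0$ such that the following holds for every interval $V\subset I$ of small length $s$. Write $\ell=\ell_s$.*

*(a) There are a subinterval $V'$ and a time $k\le C\ell$ such that $|g^k(V')|\ge c\,\ell^{-6}$ and $|(g^j)'|\le C/s$ on $V'$ for all $j\le k$.*

*(b) There are a point $y\in V$ and a time $l\le C\ell$ such that $g^l(y)=0$ and $|(g^j)'(y)|\le\ell^{C_1}/s$ for all $j\le l$.*

*Proof.* (a) Put $V_j=g^j(V)$, and let $h$ be the first time at which $\operatorname{dist}(V_h,0)\le\ell|V_h|$. By (F3), $h\le C\ell$. For $j<h$, the values of $|g'|$ on $V_j$ differ by a factor of at most $1+1/\ell$. Hence, for $j\le h$, the map $g^j$ is monotone on $V$, with

$$
c|V_j|/s\le|(g^j)'|\le C|V_j|/s .
$$

Let $d=|V_h|$. If $d\ge\ell^{-2}$, take $V'=V$ and $k=h$.

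Otherwise $V_h\subset[-\rho,\rho]$, where $\rho=2\ell d\le2/\ell$ is small. Choose an interval $W\subset V_h$ of length $d/4$ on which $|u|\ge d/4$. Let $V'$ be its preimage in $V$, so that $|V'|\ge cs$. Apply Lemma 1 at scale $\rho^2$, with $\eta_0=u^2$ and all other $\eta_j$ zero. It gives

$$
(g^j)'(u)=2uD_j(1+o(1))\qquad(u\in W,\ 1\le j\le n(\rho^2)).
$$

Set $k=h+n(\rho^2)$. Then $g^k$ is monotone on $V'$, so (F3) gives $k\le C\ell$. By (3), also $\ell_{\rho^2}\le C\ell$. Consequently

$$
|g^k(V')|\ge c\,d^2\rho^{-2}\ell^{-4}\ge c\,\ell^{-6}.
$$

For $h<j\le k$, the derivative of $g^j$ on $V'$ is at most $C(d/s)\rho\cdot\rho^{-2}\le C/s$.

(b) By (F3), some point of $g^k(V')$ reaches $0$ within $C\ln\ell$ further steps. These steps multiply the derivative by at most $4^{C\ln\ell}$, which is a fixed power of $\ell$. ∎

The third lemma shows that a weakly forced element can only be attracted to a long cycle, and that this cycle closely follows the forced critical orbit.

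**Lemma 3.** *There is $\gamma\in(0,1/2)$ such that the following holds for small $\varepsilon$. Let $G_t(u)=u^2-a+\eta(t)$ be $P$-periodic in $t$, with $|\eta(t)|\le12\varepsilon$. Suppose that every $G_t$ maps an interval $I'$ into itself, where $0\in I'\subset I$. Let $q(t)\in I'$ be a $P$-periodic orbit with $\prod_{t=0}^{P-1}|2q(t)|<1$.*

*Then $P>n(\varepsilon)$. Moreover, for a suitable origin of time, the orbit $\xi_t$ starting from $\xi_0=0$ satisfies $|\xi_t-q(t)|\le\varepsilon^\gamma$ for all $t\ge0$.*

*Proof.* We first show that no interval $V\subset I'$ of length $\varepsilon^\gamma$ has forced images whose lengths tend to zero. By Lemma 2(a), $|g^k(V)|\ge c(\gamma L)^{-6}$ for some $k\le C\gamma L$. Fix $\gamma$ so small that $4^k\le\varepsilon^{-1/2}$. By (6), the image of $V$ under $k$ consecutive maps $G_t$ has length at least

$$
c(\gamma L)^{-6}-8\varepsilon^{1/2}>\varepsilon^\gamma .
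$$

In particular $k\ge1$. Repeating the argument with a subinterval of this image proves the claim.

Let $B_t$ be the immediate basin of $q(t)$ for the map over one period starting at time $t$. Then $G_t(B_t)\subset B_{t+1}$. By (F4), $B_0$ contains a critical point of that map, so some $B_t$ contains $0$. Take this time as the origin.

Now $\xi_t\in B_t$ for all $t\ge0$. The closed interval between $\xi_t$ and $q(t)$ lies in $B_t\cap I'$, so its images shrink to zero length. By the claim, it is shorter than $\varepsilon^\gamma$.

Since $q(P)=q(0)$, it follows that $|\xi_P|\le2\varepsilon^\gamma$. If $P\le n(\varepsilon)$, Lemma 1 and (2) would give $|\xi_P|\ge|z_P|/2\ge cL^{-2}$, a contradiction. ∎

### C. Foliation of the long windows

We now construct the cycle for Theorem 1. Put

$$
K=C_1+2,\qquad \delta=(\ln L)^K/L,\qquad n=n(\varepsilon),\qquad \mu=2a+\frac1n\sum_{j=1}^nz_j\in[a,3a].
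$$

Consider the parameter interval

$$
\Delta=\{b:\ (1+\delta/3)\mu\varepsilon\le a-b\le(1+2\delta/3)\mu\varepsilon\}.
$$

On it $0<a-b\le12\varepsilon$. Write $\xi_j(b)=g_b^j(0)$ and $D_j(b)=\prod_{i=1}^{j-1}2\xi_i(b)$. All $\xi_j(b)$ lie in $[-b,b]\subset I$.

**(1) From parameters to positions.** We compare parameter and phase derivatives in the standard way [19,20]. Differentiating $\xi_{j+1}=\xi_j^2-b$, and using Lemma 1 and (F2), gives

$$
\frac{d\xi_n}{db}=-D_n(b)\sum_{j=1}^n\frac1{D_j(b)}=-D_n\,(T+o(1))
$$

uniformly on $\Delta$. Thus $\xi_n$ maps $\Delta$ monotonically onto an interval that avoids $0$. Let $V$ be the middle third of this interval. Its length satisfies $|V|\asymp\delta\varepsilon|D_n|\asymp\delta L^{-4}$, so $\ln(1/|V|)\le C\ln L$.

**(2) Choosing the return to zero.** Lemma 2(b) gives $y\in V$ and $1\le l\le C\ln L$ such that $g^l(y)=0$ and

$$
|D_n\,(g^j)'(y)|\le\frac{C(\ln L)^{C_1}}{\delta\varepsilon}\qquad(0\le j\le l). \tag{7}
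$$

Put $y_j=g^j(y)$. For $j<l$ we have $|z_{l-j}|=|g^{l-j}(0)-g^{l-j}(y_j)|\le4^l|y_j|$. With (2), this gives

$$
|y_j|\ge L^{-C}\quad(j<l),\qquad |(g^j)'(y)|\ge L^{-Cl}\ge\varepsilon^{1/4}\quad(j\le l). \tag{8}
$$

**(3) Closing the cycle.** If $|u-y|\le\varepsilon^{1/2}$, the orbit of $u$ stays within $4^l\varepsilon^{1/2}$ of the $y_j$ for $l$ steps. By (8), $(g^l)'(u)=(g^l)'(y)(1+o(1))$. So the two numbers $g^l(y\pm\varepsilon^{1/2})$ have opposite signs and moduli at least $\varepsilon^{3/4}/2$.

Choose $b_\pm\in\Delta$ with $\xi_n(b_\pm)=y\pm\varepsilon^{1/2}$. By (6), the numbers $\xi_{n+l}(b_\pm)$ also have opposite signs. Hence some $b$ between $b_-$ and $b_+$ satisfies

$$
\xi_p(b)=0,\qquad p=n+l .
$$

For this $b$, (6) gives $|\xi_{n+j}(b)-y_j|\le\varepsilon^{1/3}$ for $j\le l$. By Lemma 1 and (8), the least period is $p$, and

$$
D_{n+j}(b)=D_n\,(g^j)'(y)(1+o(1))\qquad(0\le j\le l).
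$$

We bound the first $n$ derivatives by Lemma 1, (2) and (3), and the last $l$ by (7) and (8). The result is

$$
\sum_{j=1}^p\frac1{|D_j(b)|}\le C,\qquad \sum_{j=1}^p|D_j(b)|\le\frac{C(\ln L)^{C_1+1}}{\delta\varepsilon}. \tag{9}
$$

**(4) The tuned coupling.** Let $\varepsilon'$ be the root of (5) for this cycle. Then $\varepsilon'\le(a-b)/a\le C\varepsilon$. The first $n$ points of the cycle follow the $z_j$ by Lemma 1, and only $l\le C\ln L$ points remain. Therefore

$$
2a+m-a\varepsilon'=\mu\bigl(1+O(\ln L/L)\bigr).
$$

Since $K\ge2$, the error is $o(\delta)$. Equation (5) and the definition of $\Delta$ now give

$$
\varepsilon\le\varepsilon'\le(1+\delta)\varepsilon .
$$

It remains to prove that this MSCA is stable.

## V. STABILITY OF THE CLUSTER STATES

### A. An exact criterion

Consider any MSCA, with cycle $q_0,\dots,q_{p-1}$ and coupling $\varepsilon$. Define

$$
\Lambda=\prod_{j=0}^{p-1}2q_j,\qquad S_k=\frac1p\sum_{j=0}^{p-1}(g_b^k)'(q_j),
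$$

$$
Q(w)=1-\kappa\sum_{k=1}^{p-1}S_kw^k-(1+\kappa)\Lambda w^p . \tag{10}
$$

The splitting into internal and collective modes below is the one used in [3]. Equation (10) is the periodic-orbit form of the linear response criterion for globally coupled maps [5,21].

**Proposition.** *The MSCA is stable if and only if $Q$ has no zero in $|w|\le1$. In particular:*

*(a) If $\Lambda=0$ and $\Gamma=\kappa\sum_{k<p}|S_k|<1$, the MSCA is stable, and all its multipliers have modulus at most $\Gamma$.*

*(b) If the MSCA is stable and $p\ge2$, then $|\Lambda|<1-\varepsilon$ and $\kappa|S_{p-1}|<1+4\kappa$.*

*Proof.* A perturbation with zero sum in each cluster leaves $\eta$ unchanged to first order. After $p$ steps it is multiplied by $\Lambda$. This accounts for $N-p$ multipliers.

The remaining perturbations are constant on each cluster. Label them by the current position of the cluster. One step is then the matrix

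$$
M=M_0+\frac\kappa p\,ee^{\mathsf T}M_0,\qquad (M_0v)_{j+1}=2q_jv_j,\qquad e=(1,\dots,1)^{\mathsf T},
$$

and one period is $M^p$. We have $\det(1-wM_0)=1-\Lambda w^p$ and $e^{\mathsf T}M_0^ke=pS_k$. The determinant formula for a rank-one perturbation gives, for small $w$,

$$
\det(1-wM)=(1-\Lambda w^p)\Bigl(1-\kappa\sum_{k\ge1}S_kw^k\Bigr).
$$

Since $S_p=\Lambda$ and $S_{k+p}=\Lambda S_k$, this equals $Q(w)$. So the nonzero collective multipliers are the numbers $w^{-p}$ with $Q(w)=0$.

If $Q$ has no zero in the closed disc, its coefficient of $w^p$ has modulus below $1$. This means $|\Lambda|<1-\varepsilon$, so the internal modes are stable as well. The criterion follows.

For (a), any zero has $|w|>1$ and satisfies $1\le\Gamma|w|^p$.

For (b), write $Q=1+\alpha_1w+\dots+\alpha_pw^p$. On the unit circle $|w^pQ(1/w)|=|Q(w)|$. By Rouché's theorem, $Q(w)-\alpha_pw^pQ(1/w)$ has no zero in the closed disc. Its degree is at most $p-1$, so comparing its extreme coefficients gives

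$$
|\alpha_{p-1}-\alpha_p\alpha_1|<1-\alpha_p^2 .
$$

Finally, $|\alpha_1|=2\kappa|m|\le4\kappa$. ∎

*The period three MSCA.* The three-cycles of $g_b$ have a classical parametrization by their sum $\sigma$, with $b=\sigma^2+\sigma+2$. It gives

$$
\alpha_1=-\tfrac23\kappa\sigma,\qquad \alpha_2=\tfrac43\kappa(\sigma^2+2\sigma+3),\qquad \alpha_3=8(1+\kappa)(\sigma^3+2\sigma^2+3\sigma+1).
$$

By the Schur–Cohn test, the exact stability region is

$$
|\alpha_1+\alpha_3|<1+\alpha_2,\qquad |\alpha_2-\alpha_1\alpha_3|<1-\alpha_3^2 .
$$

At $a=1.90$, the second inequality holds at $\sigma=-0.3700$ and fails at $\sigma=-0.3698$. By (5), both values correspond to $\varepsilon\approx0.0369$. This replaces the lower endpoint $0.0363$ that the tuning condition alone gives. The endpoint observed in [3] is $0.037$.

### B. Stability of the long cycles: proof of Theorem 1

The cycle of Sec. IV C contains $0$, so $\Lambda=0$. Every derivative along a segment through $0$ vanishes, and therefore

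$$
S_k=\frac1p\sum_{i=1}^{p-k}\frac{D_{i+k}(b)}{D_i(b)} .
$$

At coupling $\varepsilon'$ we have $\kappa\le3\varepsilon$. From (9) and $p\ge cL$,

$$
\Gamma\le\frac{3\varepsilon}{p}\Bigl(\sum_{j=1}^p|D_j(b)|\Bigr)\Bigl(\sum_{i=1}^p\frac1{|D_i(b)|}\Bigr)\le\frac{C(\ln L)^{C_1+1}}{\delta L}=\frac C{\ln L}.
$$

Part (a) of the Proposition completes the proof. ∎

Exact tuning and exact divisibility are not essential. The equations for $p$ clusters depend smoothly on $a$, the coupling and the population fractions. By the implicit function theorem the orbit persists under small changes of these, and its internal and collective multipliers remain small. So each attractor occupies an open set of parameters. It also exists for every sufficiently large $N$, with cluster sizes differing by at most one.

### C. The shortest period: proof of Theorem 2

The Jacobian determinant of (4) is $(1+\kappa)\prod_i2u_i$. Along a stable orbit of period $P$, the product of these determinants has modulus below $1$. Since $\kappa>0$, at least one element satisfies

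$$
\prod_{t=0}^{P-1}|2u_i(t)|<1 .
$$

This element is driven by a $P$-periodic sequence with $|\eta(t)|\le6\varepsilon'\le12\varepsilon$. Lemma 3, with $I'=[-a(1-\varepsilon'),a(1-\varepsilon')]$, gives $P>n(\varepsilon)$. ∎

### D. The number of stable windows: proof of Theorem 3

Take $c_*=\gamma/6$, with $\gamma$ from Lemma 3, and write $n=n(\varepsilon)$.

*Lower bound.* Theorem 1 supplies stable MSCAs in at least $c/\delta$ disjoint subintervals of $[\varepsilon,2\varepsilon]$. Their periods are at most $n+C\ln L$, because $n(\cdot)$ is nonincreasing. A superstable parameter $b$ determines its coupling through (5), so these MSCAs come from different values of $b$. By (F5) their words are different.

*Upper bound.* Consider a stable MSCA counted by $\mathcal N(\varepsilon)$. Its cycle is attracting by the Proposition, and $0<a-b\le12\varepsilon$. Write $\xi_j=g_b^j(0)$. By Lemma 3, $p>n$, and we can label the cycle so that

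$$
|\xi_j-q_j|\le\varepsilon^\gamma\quad(j\ge0),\qquad |\xi_p|\le2\varepsilon^\gamma ,
$$

with the indices of $q$ taken modulo $p$. Put $l=p-n$. Since $l\le\gamma L/6$, we have $4^l\le\varepsilon^{-\gamma/4}$.

**(1) The cycle approaches zero only once.** For $n\le j<p$, compare the $g_b$-orbit of $\xi_j$ with the $g$-orbit of $0$. By (6),

$$
|z_{p-j}-\xi_p|\le4^l(|\xi_j|+4\varepsilon).
$$

Together with (2), this gives $|\xi_j|\ge\varepsilon^{\gamma/3}$. Lemma 1 gives the same bound for $1\le j<n$. In particular, $q_0$ is the point of the cycle nearest to $0$.

Put $y=\xi_n$ and $y_j=g^j(y)$. By (6), $|y_j-\xi_{n+j}|\le\varepsilon^\gamma$ for $j\le l$. The word of the cycle therefore consists of the signs of $z_1,\dots,z_{n-1}$ followed by those of $y_0,\dots,y_{l-1}$. Since $p\,\varepsilon^{2\gamma/3}\to0$, we also have

$$
\prod_{j=1}^{p-1}2q_j=D_n\,(g^l)'(y)(1+o(1)).
$$

**(2) Stability limits the derivative.** By definition,

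$$
pS_{p-1}=\prod_{j=1}^{p-1}2q_j+\sum_{j=1}^{p-1}\frac{\Lambda}{2q_j}.
$$

The last sum is at most $p\,\varepsilon^{-\gamma/3}$ in modulus. Part (b) of the Proposition thus gives $|D_n(g^l)'(y)|\le CL/\varepsilon$. Combining this with the definition of $n$, Lemma 1 and (3), we obtain

$$
|(g^l)'(y)|\le CL^5,\qquad |y-z_n|\le CL^{-4},\qquad |y_l|\le3\varepsilon^\gamma . \tag{11}
$$

**(3) Few words satisfy (11).** Let $J$ be the maximal open interval around $y$ on which $(g^l)'\ne0$. The endpoints of $g^l(J)$ are among $z_1,\dots,z_l$ and $+\infty$. By (2), these lie outside $(-r,r)$ for $r=c\,l^{-2}$. Since $|y_l|<r/2$, the image $g^l(J)$ contains $(-r,r)$.

Let $J'\subset J$ be the part mapped onto $[-r/2,r/2]$. It contains $y$ and lies in $[-\beta,\beta]$. The Koebe principle, (11) and (F3) give

$$
c\,l^{-2}L^{-5}\le|J'|\le C\theta^l .
$$

Hence $l\le C\ln L$.

For a fixed $l$, different words give different intervals $J$, because the signs of $y_0,\dots,y_{l-1}$ are constant on $J$. The corresponding intervals $J'$ are disjoint. By (11), each meets a fixed interval of length $CL^{-4}$ around $z_n$. Their number is therefore at most $2+CLl^2$. Summing over $l\le C\ln L$ gives $\mathcal N(\varepsilon)\le CL(\ln L)^3$. ∎

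## VI. CONCLUSION

For almost every chaotic nonlinearity, the foliation of the logistic windows produces stable MSCAs at arbitrarily weak coupling. Their couplings become dense on a logarithmic scale. Their period, of order $\ln(1/\varepsilon)$, is essentially the shortest that the lattice permits. They survive because the populations are equal, which divides the feedback of each cluster by $p$.

Several questions remain open. Our results concern existence and local stability, and do not estimate how often a random initial state reaches these attractors. The upper bound in Theorem 3 covers nearly minimal periods only. It excludes, for example, period-doubled cycles, and we have not decided whether the total number of stable MSCAs at a fixed coupling is finite. Finally, it would be interesting to remove the powers of $\ln L$ and find an asymptotic constant in the counting law.
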